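\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[P\'olya's conjecture for Neumann eigenvalues of hyperbolic balls]
{P\'olya's conjecture for Neumann eigenvalues\\ of hyperbolic balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove P\'olya's inequality for the Neumann eigenvalues of all balls in hyperbolic space of dimension at least three. More generally, it holds for centered balls and shells in every rotationally symmetric manifold of nonpositive scalar curvature in these dimensions.
\end{abstract}

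\maketitle

\section{Introduction and main results}

We consider the eigenvalues
\[
0=\mu_1<\mu_2\leq\mu_3\leq\ldots
\]
of the Neumann Laplacian on a bounded smooth domain $\Omega$ in a Riemannian manifold of dimension $d$. P\'olya's inequality is the assertion that their counting function never falls below the leading term in Weyl's law,
\begin{equation}\label{eq:polya}
\#\{k:\ \mu_k<\lambda\}\ \geq\ \frac{|B_d|\,|\Omega|}{(2\pi)^d}\,\lambda^{d/2}
\qquad\text{for all}\ \lambda>0 \,.
\end{equation}
Here $B_d$ is the unit ball in $\R^d$. By Weyl's law, the constant on the right side cannot be increased.

For Euclidean balls, \eqref{eq:polya} was proved by Filonov, Levitin, Polterovich and Sher \cite{FLPS1} when $d=2$. The case $d\geq3$ was settled only recently, by Li \cite{Li1} and in \cite{FLPS3}. Euclidean annuli and shells are treated by Dai and Sun \cite{DS} and by Li \cite{Li3}. In hyperbolic space, Dai and Zhao \cite{DZ} have addressed the Dirichlet problem on balls. To our knowledge, the Neumann problem on hyperbolic balls of dimension $d\geq3$ has been open. Our first result solves it.

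\begin{theorem}\label{thm:hyp}
Let $d\geq3$. Then \eqref{eq:polya} holds for every geodesic ball in the hyperbolic space $\mathbb H^d$.
\end{theorem}

The proof does not need the curvature to be constant. By a \emph{rotationally symmetric manifold} we mean $\R^d$ with a smooth metric which in polar coordinates reads
\[
\mathrm dr^2+f(r)^2\,g_{\Sph^{d-1}}\,,\qquad f(0)=0\,,\quad f'(0)=1\,,\quad f>0\ \text{on}\ (0,\infty)\,.
\]

\begin{theorem}\label{thm:main}
Let $d\geq3$. In a rotationally symmetric manifold of nonpositive scalar curvature, \eqref{eq:polya} holds for every ball $\{r<b\}$ and every shell $\{a<r<b\}$, where $0<a<b<\infty$.
\end{theorem}

Theorem \ref{thm:hyp} is the case $f(r)=\sinh r$. The case $f(r)=r$ gives a short proof of \eqref{eq:polya} for the balls and shells of \cite{Li1,FLPS3,Li3} with $d\geq3$. Some assumption on the curvature is necessary. Indeed, for geodesic balls exhausting the unit sphere $\Sph^3$, the eigenvalue $\mu_2$ tends to $3$, while the right side of \eqref{eq:polya} at $\lambda=3$ tends to $\sqrt3>1$.

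We briefly recall the history of the problem. P\'olya \cite{Po1} conjectured \eqref{eq:polya}, and the opposite bound for Dirichlet eigenvalues, for planar domains. Both bounds hold for tiling domains \cite{Po2,Ke}. Kr\"oger \cite{Kr} proved an integrated version of \eqref{eq:polya} for general Euclidean domains, and Laptev \cite{La} showed that the conjectured bounds pass to Cartesian products. Spheres and hemispheres are studied in \cite{BB,FMS}. On the Dirichlet side, the conjecture is now known for balls \cite{FLPS1}, for annuli and shells \cite{FLPS2,Li2} and, by work of Tang and Wang \cite{TW}, for simply connected planar domains. For general Euclidean domains it remains open.

The approach of \cite{FLPS1,FLPS2} goes through bounds on the phases of Bessel functions and a lattice point count. For a general $f$ no special functions are available, and we argue variationally. We fix $\lambda$ and regard the eigenvalue of the angular Laplacian as the spectral parameter, as Glaser, Grosse and Martin \cite{GGM} did for radial Schr\"odinger operators. The counting function then becomes, up to a rounding error, a Riesz mean of order $(d-1)/2$ of a one-dimensional problem. We bound this Riesz mean from below by a Riemann sum, using a trial density matrix in the spirit of \cite{Kr,La}. The weight $f$ is handled by the Araki--Lieb--Thirring inequality. It remains to see that the Riemann sum exceeds the corresponding integral by enough to pay for the rounding. This takes a few comparisons between explicit numbers, all of which can be checked by hand.

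Let us comment on the restriction $d\geq3$. It makes the function $s\mapsto s_+^{(d-1)/2}$ convex, and this is what allows us to use a trial density matrix. Our argument gives no result for $d=2$.

\section{Initial reductions}

Throughout we write
\[
n:=d-1\geq2\,,\qquad \gamma:=n/2\,,\qquad I_n:=\int_0^1(1-x^2)^{\gamma}\dd x\,,
\]
and we let $a=0$ if $\Omega$ is a ball. In this section we reduce Theorem \ref{thm:main} to a lower bound on the eigenvalues of a finite matrix.

\subsection{The curvature assumption}
The scalar curvature equals $-nf^{-2}\bigl(2ff''+(n-1)(f'^2-1)\bigr)$, so our assumption reads
\[
2ff''+(n-1)(f'^2-1)\geq0\,.
\]
Multiplying by $f^{n-2}f'$, we see that $f^{n-1}(f'^2-1)$ is nondecreasing as long as $f'>0$. This function vanishes at the origin, so $f'\geq1$ everywhere by continuity. Moreover,
\[
(f^n)''=nf^{n-2}\bigl((n-1)f'^2+ff''\bigr)\geq\tfrac12\, n(n-1)f^{n-2}(f'^2+1)\,.
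\]
We shall only use the two consequences
\begin{equation}\label{eq:f}
f'\geq1\qquad\text{and}\qquad (f^n)''\geq n(n-1)f^{n-2}\,.
\end{equation}

\subsection{Scaling}
Our class of manifolds is invariant under multiplication of the metric by a positive constant. It is therefore enough to prove that
\begin{equation}\label{eq:goal0}
N:=\#\{k:\ \mu_k\leq1\}\geq(2\pi)^{-d}\,|B_d|\,|\Omega|\,.
\end{equation}
Indeed, by scaling, \eqref{eq:goal0} gives the corresponding bound on $\#\{k:\mu_k\leq\lambda'\}$ for every $\lambda'>0$, and \eqref{eq:polya} follows as $\lambda'\uparrow\lambda$.

From now on we regard $f$ as a function of $t=r-a\in[0,T]$, where $T:=b-a$. By \eqref{eq:f}, $f(t)\geq t$. We write $\av{g}:=T^{-1}\int_0^Tg\dd t$ and set
\[
M:=\av{f^n}\,,\qquad Y:=T/\pi\,,\qquad V:=I_nY\,.
\]
We have $|\Omega|=|\Sph^n|\,TM$, $|B_d|=2I_n|B_n|$ and $|B_n||\Sph^n|=2(2\pi)^n/n!$. Thus \eqref{eq:goal0} is the same as
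\begin{equation}\label{eq:goal}
\tfrac12\,n!\,N\geq VM\,.
\end{equation}

\subsection{The trial functions}
Let $p:=\lceil Y\rceil$. For $0\leq j\leq p-1$, that is, for $0\leq j<Y$, we set
\[
\xi_j:=j/Y\,,\qquad \varphi_0:=1\,,\qquad \varphi_j(t):=\sqrt2\cos(\xi_jt)\quad\text{if}\ j\geq1\,.
\]
Then $\av{\varphi_i\varphi_j}=\delta_{ij}$. We introduce the $p\times p$ matrices
\[
A_{ij}:=\av{f^n(\varphi_i\varphi_j-\varphi_i'\varphi_j')}\,,\qquad B_{ij}:=\av{f^{n-2}\varphi_i\varphi_j}\,,
\]
and denote by $s_1\geq\ldots\geq s_p$ the eigenvalues of $B^{-1/2}AB^{-1/2}$.

Let $\Theta$ be a normalized spherical harmonic of degree $\ell$ on $\Sph^n$. Its eigenvalue is $\sigma_\ell:=\ell(\ell+n-1)$. For smooth real $\varphi$, the function $u=\varphi(t)\Theta$ belongs to $H^1(\Omega)$. This is true also for a ball, since $r^{-1}$ is locally square integrable when $d\geq3$. We have
\begin{equation}\label{eq:form}
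\int_\Omega\bigl(|\nabla u|^2-|u|^2\bigr)=T\Bigl(\sigma_\ell\av{f^{n-2}\varphi^2}-\av{f^n(\varphi^2-\varphi'^2)}\Bigr).
\end{equation}
The right side is nonpositive for $\varphi$ in a subspace of dimension $\#\{i:s_i\geq\sigma_\ell\}$. Orthogonal spherical harmonics do not interact, so the variational principle yields
\begin{equation}\label{eq:count}
N\geq\sum_{i=1}^pP(s_i)\,,
\end{equation}
where $P(s)$ is the number of eigenvalues of $-\Delta_{\Sph^n}$, with multiplicity, that do not exceed $s$.

\subsection{The rounding error}
Next, we compare the right side of \eqref{eq:count} with the Riesz mean
\[
S:=\sum_{i=1}^p(s_i)_+^\gamma\,.
\]
Note that $S>0$, because H\"older's inequality gives
\begin{equation}\label{eq:s1}
s_1\geq A_{00}/B_{00}\geq M^{2/n}.
\end{equation}
For $n\geq3$ we set
\[
\alpha_n:=\frac{(n-1)\sqrt n}{2\sqrt{n-2}}\,,\qquad \varepsilon_n:=\frac{3(n-1)}{4(n-2)^2}\,.
\]

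\begin{lemma}\label{lem:round}
If $n=2$, then $N+\sqrt{pN}\geq S$. If $n\geq3$, then
\begin{equation}\label{eq:round}
\tfrac12\,n!\,N\geq\frac{S}{1+\alpha_n(p/S)^{1/n}}
\qquad\text{and}\qquad
\tfrac12\,n!\,N\geq\frac{S}{1+\varepsilon_n}\,.
\end{equation}
\end{lemma}

\begin{proof}
For $s\geq0$, let $L=L(s)\geq1$ be the smallest integer with $\sigma_L>s$. Then $P(s)=\binom{L+n-1}{n}+\binom{L+n-2}{n}$. If $n=2$, then $P(s)=L^2$ and $s<L^2+L$. The first assertion follows from this, \eqref{eq:count} and the Cauchy--Schwarz inequality.

Let $n\geq3$ and $m:=2L+n-1$. We use the identities
\[
(L+i)(L+n-1-i)=\sigma_L+i(n-1-i)\,,\qquad \sum_{i=0}^{n-1}i(n-1-i)=\binom n3
\]
to obtain
\begin{equation}\label{eq:P}
\tfrac12\,n!\,P(s)=\frac{m-1}{m+n-1}\prod_{i=0}^{n-1}(L+i)
\geq\frac{m-1}{m+n-1}\Bigl(1+\tbinom n3\sigma_L^{-1}\Bigr)^{1/2}\sigma_L^\gamma\,.
\end{equation}
Since $4\sigma_L=m^2-(n-1)^2$, we have
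\[
(n-1)^2(m-1)^2-4n(n-2)\,\sigma_L=\bigl(m-(n-1)^2\bigr)^2\geq0\,.
\]
This means that $n/(m-1)\leq\alpha_n\sigma_L^{-1/2}$. Consequently,
\begin{equation}\label{eq:P2}
\tfrac12\,n!\,P(s)\geq\frac{\bigl(1+\binom n3\sigma_L^{-1}\bigr)^{1/2}}{1+\alpha_n\sigma_L^{-1/2}}\ \sigma_L^\gamma\,.
\end{equation}
Because $\alpha_n^2/\binom n3=2\varepsilon_n$, the Cauchy--Schwarz inequality shows that the fraction is at least $(1+2\varepsilon_n)^{-1/2}\geq(1+\varepsilon_n)^{-1}$. This proves the second bound in \eqref{eq:round}.

The right side of \eqref{eq:P2} is also at least $s^\gamma/(1+\alpha_ns^{-1/2})$. We put $y_i=s_i^\gamma$ and sum over the indices with $s_i>0$. By the inequalities of Cauchy--Schwarz and H\"older,
\[
\tfrac12\,n!\,N\geq\sum_i\frac{y_i^2}{y_i+\alpha_ny_i^{1-1/n}}\geq\frac{S^2}{S+\alpha_n\,p^{1/n}S^{1-1/n}}\,.
\]
This is the first bound in \eqref{eq:round}.
\end{proof}

In view of \eqref{eq:goal} and Lemma \ref{lem:round}, we have to show that $S$ exceeds $VM$ by a definite amount. We do so in Section \ref{sec:riesz}. The proof of Theorem \ref{thm:main} is then completed in Sections \ref{sec:three} and \ref{sec:higher}.

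\section{A lower bound on the Riesz mean}\label{sec:riesz}

Let $e_2:=1/3$, $e_3:=3/8$ and $e_n:=0.43$ for $n\geq4$. We define
\[
c_j:=\av{f^n\cos(2\xi_jt)}\,,\qquad h(\xi):=(1-\xi^2)^{\gamma-1}\bigl(1+(n-1)\xi^2\bigr)\,.
\]

\begin{proposition}\label{prop:S}
For all $n\geq2$,
\[
S\geq(V+e_n)\,M+\sum_{1\leq j<Y}h(\xi_j)\,c_j\,.
\]
\end{proposition}

The constant $e_n$ comes from the following comparison of a Riemann sum with its integral. For $n=2$, bounds of this kind appear in \cite{HS}.

\begin{lemma}\label{lem:riemann}
For all $n\geq2$ and $Y>0$,
\[
E_n(Y):=\sum_{j=0}^\infty\bigl(1-j^2/Y^2\bigr)_+^{n/2}\geq I_nY+e_n\,.
\]
\end{lemma}

\begin{proof}
We have $I_2=2/3$, $I_3=3\pi/16$ and $I_4=8/15$. For $Y\leq1$ the sum equals one, and the bound holds for $n\leq4$. In the first three steps we therefore take $Y\geq1$, and we write $x:=1-Y^{-2}$.

\emph{Step 1. The case $n=2$.} The function $E_2$ is continuous, and it is concave between consecutive integers. At an integer $Y\geq1$ it equals $\frac23Y+\frac12-\frac1{6Y}$. This proves the bound.

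\emph{Step 2. The case $n=3$.} By convexity, $x^{3/2}\geq\frac x2-\frac1{54}$. Hence $E_3(Y)-I_3Y\geq\frac{53}{54}+\frac x2-I_3Y$. The right side is concave in $Y$. It exceeds $0.39$ at $Y=1$ and $0.3756$ at $Y=3/2$, so the bound holds on $[1,3/2]$.

For $Y\geq3/2$ we apply the trapezoidal rule to $F(u):=(1-u^2/Y^2)_+^{3/2}$. With $\{u\}$ denoting the fractional part of $u$,
\[
E_3(Y)=I_3Y+\frac12+\frac12\int_0^\infty\{u\}(1-\{u\})\,F''(u)\dd u\,.
\]
We have $F''<0$ precisely on $[0,Y/\sqrt2)$, and $F'(Y/\sqrt2)-F'(0)=-3/(2Y)$. Thus the last term is at least $-3/(16Y)\geq-1/8$.

\emph{Step 3. The case $n=4$.} From $x^2\geq\frac x3-\frac1{36}$ we get $E_4(Y)-I_4Y\geq\frac{35}{36}+\frac x3-I_4Y$. The right side is concave in $Y$ and exceeds $0.434$ at $Y=1$ and at $Y=6/5$. For $Y\geq6/5$ we use the Euler--Maclaurin formula, which terminates here:
\[
E_4(Y)=I_4Y+\frac12-\frac{4\,\mathcal B_3(\{Y\})}{3Y^2}+\frac{\mathcal B_4(\{Y\})}{Y^3}-\frac{\mathcal B_5(\{Y\})}{5Y^4}\,.
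\]
On $[0,1]$, the Bernoulli polynomials satisfy $|\mathcal B_3|\leq\frac1{20}$, $|\mathcal B_4|\leq\frac1{30}$ and $|\mathcal B_5|\leq\frac1{40}$. So the sum of the last three terms is larger than $-0.07$.

\emph{Step 4. The case $n\geq5$.} We follow Aizenman and Lieb \cite{AL}. Let $\nu$ be the probability measure on $(0,1)$ with density proportional to $u^2(1-u)^{\gamma-3}$. Then
\[
(1-z^2)_+^\gamma=\int_0^1(1-z^2/u)_+^2\dd\nu(u)\qquad\text{for all}\ z\geq0\,.
\]
Therefore $E_n(Y)-I_nY=\int_0^1\bigl(E_4(\sqrt u\,Y)-I_4\sqrt u\,Y\bigr)\dd\nu(u)\geq0.43$.
\end{proof}

We shall also use the Araki--Lieb--Thirring inequality \cite{LT,Ar}. It states that if $F$ and $X$ are bounded nonnegative operators on a Hilbert space, with $X$ of finite rank, then
\begin{equation}\label{eq:alt}
\Tr\,(FXF)^q\leq\Tr F^qX^qF^q\qquad\text{for all}\ q\geq1\,.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:S}]
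Let $x_j:=1-\xi_j^2>0$. We have $A_{00}=M$ and, for $j\geq1$,
\begin{equation}\label{eq:diag}
\av{f^n\varphi_j^2}=M+c_j\,,\qquad A_{jj}=x_jM+(2-x_j)\,c_j\,.
\end{equation}
By Lemma \ref{lem:riemann} it suffices to show that
\begin{equation}\label{eq:trace}
S\geq M\,E_n(Y)+\sum_{1\leq j<Y}h(\xi_j)\,c_j\,.
\end{equation}
If $n=2$, then $B$ is the identity and \eqref{eq:trace} is the inequality $S\geq\Tr A$.

Let $n\geq3$ and $q:=\gamma/(\gamma-1)$. Our trial density matrix is
\[
\Gamma:=B^{1/2}\,\operatorname{diag}(x_j^{\gamma-1})\,B^{1/2}.
\]
With $K:=B^{-1/2}AB^{-1/2}$, the inequalities of H\"older and Young give
\[
\Tr K\Gamma\leq\Tr K_+\Gamma\leq\gamma^{-1}\Tr K_+^\gamma+q^{-1}\Tr\Gamma^q,
\]
that is,
\begin{equation}\label{eq:young}
S\geq\gamma\sum_jx_j^{\gamma-1}A_{jj}-(\gamma-1)\Tr\Gamma^q.
\end{equation}
In $L^2((0,T),\mathrm dt/T)$, let $F$ be multiplication by $f^{\gamma-1}$ and let $X:=\sum_jx_j^{\gamma-1}|\varphi_j\rangle\langle\varphi_j|$. The matrix $B$ is the compression of $F^2$ to the span of the $\varphi_j$. Hence $\Gamma$, $X^{1/2}F^2X^{1/2}$ and $FXF$ have the same nonzero eigenvalues. Since $F^{2q}=f^n$, \eqref{eq:alt} yields
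\[
\Tr\Gamma^q\leq\sum_jx_j^\gamma\av{f^n\varphi_j^2}\,.
\]
We insert this and \eqref{eq:diag} into \eqref{eq:young}. The coefficient of $M$ is $\sum_jx_j^\gamma=E_n(Y)$. The coefficient of $c_j$ is $\gamma x_j^{\gamma-1}(2-x_j)-(\gamma-1)x_j^\gamma=h(\xi_j)$. This proves \eqref{eq:trace}.
\end{proof}

The curvature assumption enters through the following bounds on the $c_j$. We set
\[
C_n:=\int_0^1u^n\cos(2\pi u)\dd u\,,\qquad
\rho:=\bigl((n+1)\,TM\bigr)^{\frac1{n+1}},\qquad
Z:=\frac{T}{\pi\rho}\sqrt{\frac{(n+2)(n+3)}2}\,.
\]
Thus $\rho$ is the radius of the Euclidean ball with the same volume as $\Omega$. Integration by parts gives $C_0=C_1=0$ and $C_n=\frac{n}{4\pi^2}\bigl(1-(n-1)C_{n-2}\bigr)$.

\begin{lemma}\label{lem:c}
Let $1\leq j<Y$. Then the following hold.
\begin{enumerate}
\item[(a)] $c_j\geq\av{t^n\cos(2\xi_jt)}\geq0$. In particular, $c_1\geq C_nT^n$, and $c_j\geq1/(2\xi_j^2)$ if $n=2$.
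\item[(b)] $\rho\geq T$ and $c_j\geq M\,(1-j^2/Z^2)_+^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The function $1-\cos(2\xi_jt)$ and its derivative vanish at $t=0$ and $t=T$. Hence, for every $w\in C^2[0,T]$,
\[
4\xi_j^2\,\av{w\cos(2\xi_jt)}=\av{w''\,(1-\cos(2\xi_jt))}\,.
\]
By \eqref{eq:f} and $f\geq t$ we have $(f^n)''\geq(t^n)''\geq0$, and the claim follows.

(b) Let $R(t):=\bigl((n+1)\int_0^tf^n\bigr)^{1/(n+1)}$. From $f'\geq1$ we get $R\leq f$, and so $R'=(f/R)^n\geq1$. Therefore $\rho=R(T)\geq T$ and $R(T-y)\leq\rho-y$ for $0\leq y\leq T$. We put $y:=T-t$ and write $\mathbb E$ for the mean with respect to the probability measure proportional to $f^n\dd t$. Then
\[
\mathbb E\,y^2=\int_0^T2y\Bigl(\frac{R(T-y)}\rho\Bigr)^{n+1}\dd y
\leq\int_0^\rho2y\Bigl(1-\frac y\rho\Bigr)^{n+1}\dd y=\frac{2\rho^2}{(n+2)(n+3)}\,.
\]
Thus $\xi_j^2\,\mathbb E\,y^2\leq j^2/Z^2$. Since $c_j=M\,\mathbb E\cos(2\xi_jy)$, it remains to prove that
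\begin{equation}\label{eq:tent}
\mathbb E\cos(2\xi_jy)\geq\bigl(1-\xi_j^2\,\mathbb E\,y^2\bigr)_+^2\,.
\end{equation}
The function $f^n$ is nonnegative, increasing and convex in $t$. By Taylor's formula, our measure is therefore a mixture of the uniform measure and of the probability measures with densities proportional to $(l-y)_+$, $0<l\leq T$. By Jensen's inequality it is enough to verify \eqref{eq:tent} for each of these. For the uniform measure both sides vanish, since $\xi_j^2T^2/3>1$. For the density $(l-y)_+$, inequality \eqref{eq:tent} reads $(\sin v/v)^2\geq(1-v^2/6)_+^2$ with $v=\xi_jl$. This follows from $\sin v\geq v-v^3/6$.
\end{proof}

\section{Proof of Theorem \ref{thm:main} for \texorpdfstring{$d=3$}{d=3}}\label{sec:three}

Here $n=2$, and \eqref{eq:goal} reads $N\geq W$ with $W:=\frac23YM$.

\emph{Step 1. The case $Y>1$.} We have $h(\xi)=1+\xi^2$. Proposition \ref{prop:S} and Lemma \ref{lem:c}(a) give
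\[
S\geq W+\frac M3+\sum_{j=1}^{p-1}\frac{1+\xi_j^2}{2\xi_j^2}\geq W+\frac M3+\frac{Y^2+p-1}2\,.
\]
Since $Y^2+p-1-pY=(Y-1)(Y-p+1)\geq0$, we obtain
\[
S\geq W+\frac M3+\frac{pY}2\geq W+\sqrt{pW}\,.
\]
By Lemma \ref{lem:round}, $N+\sqrt{pN}\geq W+\sqrt{pW}$, and so $N\geq W$.

\emph{Step 2. The case $Y\leq1$.} Now $p=1$ and $s_1=M$. If $M\geq2$, then $L=L(M)\geq2$ in the notation of the proof of Lemma \ref{lem:round}, and
\[
N\geq L^2\geq\tfrac23L(L+1)\geq\tfrac23M\geq W\,.
\]
If $M<2$ and $Y\leq3/4$, then $W<1\leq N$. Finally, let $M<2$ and $Y>3/4$, so that $T^2>5.5$. We take $\varphi(t)=t$ and $\ell=1$ in \eqref{eq:form}. Using $f\geq t$, we find
\[
2\av{t^2}-\av{f^2(t^2-1)}\leq M-T^2\Bigl(\frac{T^2}5-\frac23\Bigr)<0\,.
\]
Together with the constant function, this gives $N\geq4>W$. \qed

\section{Proof of Theorem \ref{thm:main} for \texorpdfstring{$d\geq4$}{d at least 4}}\label{sec:higher}

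\emph{Step 1. A sufficient condition.} Let $n\geq3$ and
\[
\beta:=M/T^n\,,\qquad\delta_n:=\alpha_nI_n/\pi\,.
\]
We claim that \eqref{eq:goal} holds if there is a $G>0$ such that
\begin{equation}\label{eq:crit}
S\geq(V+G)\,M\qquad\text{and}\qquad\beta\,G^n\min\{I_n,G\}\geq\delta_n^n\,.
\end{equation}
Indeed, $p\leq Y+1$ implies $S/p\geq M\min\{I_n,G\}$. Hence
\[
\alpha_n(p/S)^{1/n}\leq\frac{\alpha_n}{T\,(\beta\min\{I_n,G\})^{1/n}}\leq\frac{\alpha_nG}{T\delta_n}=\frac GV\,.
\]
The first bound in \eqref{eq:round} now gives $\frac12n!\,N\geq(V+G)M/(1+G/V)=VM$.

When we verify \eqref{eq:crit} below, we may drop any term of the sum in Proposition \ref{prop:S}, since all of them are nonnegative by Lemma \ref{lem:c}(a).

\medskip

\emph{Step 2. The case $n=3$.} Suppose first that $Y\leq1.1$, so that $V<0.65$. By \eqref{eq:s1}, $s_1^{3/2}\geq M$. If $s_1\geq3$, then $L(s_1)\geq2$. The factor in front of $\sigma_L^\gamma$ in \eqref{eq:P} is $\frac58\sqrt{9/8}>0.66$ for $L=2$ and at least $0.7$ for $L\geq3$. Thus $3N\geq0.66\,M\geq VM$. If $s_1<3$, then $T^3/4\leq M<5.2$. So $T<3$ and $VM=\frac3{16}TM<3\leq3N$.

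Now let $Y>1.1$. Since $h(\xi)^2=1+3\xi^2-4\xi^6$ and $\xi_1^4<3/4$, we have $h(\xi_1)\geq1$. So the first condition in \eqref{eq:crit} holds with $G:=\frac38+C_3/\beta$. The left side of the second condition is
\[
C_3\,\frac{G^3\min\{I_3,G\}}{G-3/8}\,.
\]
The function $G^3/(G-\frac38)$ increases for $G\geq\frac9{16}$, and $\frac9{16}<I_3$. It therefore suffices to bound this expression for $\frac38<G\leq I_3$. The minimum of $G^4/(G-\frac38)$ equals $\frac12$ and is attained at $G=\frac12$. Since
\[
\frac{C_3}2=\frac3{8\pi^2}>0.037>\Bigl(\frac{3\sqrt3}{16}\Bigr)^3=\delta_3^3\,,
\]
condition \eqref{eq:crit} is satisfied.

\medskip

\emph{Step 3. Reduction to large $V$ for $n\geq4$.} From now on $n\geq4$ and $e_n=0.43$. If $\varepsilon_nV\leq3/8$, then $S\geq(1+\varepsilon_n)VM$ by Proposition \ref{prop:S}, and \eqref{eq:goal} follows from the second bound in \eqref{eq:round}. So we may assume that
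\begin{equation}\label{eq:large}
Y=\frac V{I_n}>\frac{(n-2)^2}{2(n-1)\,I_n}\,.
\end{equation}
By Bernoulli's inequality, $h(\xi)\geq1+\gamma\xi^2-(\gamma-1)(n-1)\xi^4$ on $[0,1]$. Consequently,
\begin{equation}\label{eq:h}
j<Y\quad\text{and}\quad h(\xi_j)\geq1\qquad\text{whenever}\qquad j\leq J:=Y\sqrt{\frac n{(n-1)(n-2)}}\,.
\end{equation}

\medskip

\emph{Step 4. The cases $n=4,5,6$.} By \eqref{eq:large}, $Y$ exceeds $1.25$, $2.2$ and $3.5$, respectively. Hence $J\geq1$ in each case, and the first condition in \eqref{eq:crit} holds with $G:=e_n+C_n/\beta$. We have $\min\{I_n,G\}\geq e_n$. Minimizing over $G>e_n$, we obtain
\[
\beta\,G^n\min\{I_n,G\}\geq e_nC_n\,\frac{G^n}{G-e_n}\geq\frac{C_n\,(ne_n)^n}{(n-1)^{n-1}}=:D_n\,.
\]
The following table shows that $D_n>\delta_n^n$, which proves \eqref{eq:crit}.
\[
\begin{array}{c|c|c|c|c}
n&I_n&C_n&D_n&\delta_n^n\\ \hline
4&8/15&>0.0859&>0.0278&<0.0169\\
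5&5\pi/32&>0.0881&>0.0158&<0.0107\\
6&16/35&>0.0866&>0.0081&<0.0079
\end{array}
\]

\medskip

\emph{Step 5. The case $n\geq7$.} The bound $\cos\theta\leq e^{-\theta^2/2}$ on $[0,\pi/2]$ gives
\[
I_n=\int_0^{\pi/2}\cos^{n+1}\theta\dd\theta\leq\sqrt{\frac\pi{2(n+1)}}\,.
\]
Together with \eqref{eq:large} and $\rho\geq T$, this yields
\[
\frac{J^2}{Z^2}\geq\pi\,\frac{n(n+1)}{(n+2)(n+3)}\Bigl(\frac{n-2}{n-1}\Bigr)^3\geq\pi\cdot\frac{56}{90}\cdot\frac{125}{216}>1\,.
\]
By \eqref{eq:h}, Proposition \ref{prop:S} and Lemma \ref{lem:c}(b), the first condition in \eqref{eq:crit} therefore holds with
\[
G:=e_n+\sum_{j=1}^\infty\bigl(1-j^2/Z^2\bigr)_+^2=e_n-1+E_4(Z)\,.
\]
A second application of Lemma \ref{lem:riemann} gives
\[
G\geq\max\Bigl\{0.43\,,\ \frac8{15}Z-0.14\Bigr\}\geq\frac25\,Z\,.
\]
Moreover, $I_n\leq I_7=35\pi/256<0.43\leq G$, and
\[
\beta=\frac{(\rho/T)^{n+1}}{n+1}\geq\frac{(\rho/T)^{n}}{n+1}\,.
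\]
Combining these bounds, we find
\[
\bigl(\beta\,G^n\min\{I_n,G\}\bigr)^{1/n}\geq\frac{\sqrt{2(n+2)(n+3)}}{5\pi}\Bigl(\frac{I_n}{n+1}\Bigr)^{1/n}.
\]
Since $2\alpha_n\leq n+1$, the second condition in \eqref{eq:crit} follows from
\begin{equation}\label{eq:last}
I_n^{1-1/n}(n+1)^{1/n}\leq\frac{2\sqrt2}5\,\frac{\sqrt{(n+2)(n+3)}}{n+1}\,.
\end{equation}
Both factors on the left side decrease with $n$. Their product is less than $0.653$ for $n=7$, and less than $0.56$ for $n=9$, where $I_9=63\pi/512$. The right side exceeds $0.659$ for $n=7,8$, and it exceeds $2\sqrt2/5>0.565$ for all $n$. This proves \eqref{eq:last} and completes the proof of Theorem \ref{thm:main}. \qed

\end{document}
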